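\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\l}{\lambda}
\renewcommand{\L}{\Lambda}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Hypothesis}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Disconnected almost simple subgroups]{Irreducible triples for disconnected
almost simple subgroups of classical groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

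\begin{abstract}
Let $G$ be a simple classical algebraic group in characteristic $p\ge 0$, and let
$H$ be a disconnected almost simple subgroup whose identity component is
irreducible on the natural module. Burness, Ghandour, Marion and Testerman found
the $p$-restricted tensor indecomposable $G$-modules that are irreducible for $H$
but not for $H^0$. We give a short proof of their theorem. It handles the types
$A_m$, $D_m$ and $E_6$ together, has no induction on the rank, and does not use
Seitz's classification for connected subgroups.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{irreducible triple} $(G,H,V)$ consists of a simple algebraic group $G$
over an algebraically closed field $K$ of characteristic $p\ge 0$, a proper closed
subgroup $H$ of positive dimension, and a nontrivial rational $KG$-module $V$ on
which $H$ is irreducible.

For connected $H$, the triples were found by Dynkin \cite{Dy} over $\mathbb{C}$,
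and by Seitz \cite{Se} and Testerman \cite{Te} in general. Cavallin and Testerman
\cite{CT} later supplied cases missing from Seitz's list. Ford \cite{F1,F2} allowed
$H$ to be disconnected, provided that $H^0$ is simple and has $p$-restricted
composition factors on $V$. The disconnected maximal subgroups of the classical
groups were then settled in two memoirs, \cite{BGT} for geometric subgroups and
\cite{BGMT} for almost simple ones; see \cite{BT} for a survey. Our purpose is to
reprove the main theorem of \cite{BGMT}.

Let $Cl(W)$ be one of the simple groups ${\rm SL}(W)$, ${\rm Sp}(W)$,
${\rm SO}(W)$, and let $G$ be its simply connected cover. We identify subgroups of
$Cl(W)$ with their preimages in $G$. We consider closed subgroups $X$ of $Cl(W)$
with the following properties, which are those imposed in \cite{BGMT}.
\begin{itemize}
\item[S1.] $X$ is a simple algebraic group other than $Cl(W)$.
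\item[S2.] $W|_X$ is irreducible and tensor indecomposable, with $p$-restricted
highest weight $\delta$.
\item[S3.] If $Cl(W)={\rm SL}(W)$, then $X$ preserves no non-degenerate form.
\item[S4.] If $Cl(W)={\rm Sp}(W)$ and $p=2$, then $X$ preserves no non-degenerate
quadratic form.
\end{itemize}
Throughout, $V=V_G(\l)$ is a $p$-restricted tensor indecomposable irreducible
$KG$-module. The fundamental weights of $G$ and $X$ are written $\l_i$ and
$\delta_i$, numbered as in \cite{Bo}. If $p=0$, every weight counts as
$p$-restricted.

\begin{hyp}\label{h:1}
$H$ is a closed subgroup of $G$, and $X=H^0$ satisfies S1--S4. The module $V$ is
irreducible for $H$ and reducible for $X$.
\end{hyp}

\begin{theorem}[{\cite[Theorem 1]{BGMT}}]\label{t:1}
Hypothesis \ref{h:1} holds precisely when $G=C_{10}$, $H=A_5.2$,
$\delta=\delta_3$, $\l=\l_3$ and $p\ne 2,3$. In that case $V|_X$ has highest
weights $\delta_1+2\delta_4$ and $2\delta_2+\delta_5$.
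\end{theorem}

In \cite{BGMT}, $H$ is also allowed to contain outer automorphisms of $G$. To
cover this too, we retain only the information that Clifford theory gives about
$V|_X$.

\begin{hyp}\label{h:2}
$X$ satisfies S1--S4, and $\Gamma\ne 1$ is a group of graph automorphisms of $X$
fixing $\delta$. The highest weights of the composition factors of $V|_X$ form one
$\Gamma$-orbit $\O$, and either
\begin{itemize}
\item[(a)] $|\O|>1$ and each factor occurs once; or
\item[(b)] $|\O|=1$, $\Gamma=S_3$ and there are two factors.
\end{itemize}
\end{hyp}

\begin{theorem}\label{t:2}
Hypothesis \ref{h:2} holds precisely in the cases shown in Table \ref{tab:1},
where $\mu$ is an element of $\O$.
\end{theorem}

\begin{table}[h]
\[
\begin{array}{llllllll}\hline
& G & X & \Gamma & \delta & \l & \mu & \text{Conditions}\\ \hline
1 & C_{10} & A_5 & \Z/2 & \delta_3 & \l_3 & \delta_1+2\delta_4 & p\ne 2,3\\
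2 & D_{10} & A_3 & \Z/2 & 2\delta_2 & \l_9,\l_{10} & 3\delta_1+\delta_2+\delta_3
  & p\ne 2,3,5,7\\
3 & D_{14} & D_4 & S_3 & \delta_2 & \l_{13},\l_{14}
  & \delta_1+\delta_2+\delta_3+\delta_4 & p\ne 2,\ \dim V_X(\mu)=2^{12}\\ \hline
\end{array}
\]
\caption{The solutions of Hypothesis \ref{h:2}}\label{tab:1}
\end{table}

\begin{remark}
In rows 2 and 3, a graph involution of $X$ has determinant $-1$ on $W$ (see Section
\ref{s:end}). It therefore interchanges the two half-spin modules, and $V$ is not
a module for the group that it generates with $G$. Whether these rows count as
triples with $H\not\le G$ is thus a matter of convention, and Theorem \ref{t:2}
does not depend on the choice.

Row 2 is the case with $H\not\le G$ in \cite[Theorem 3]{BGMT}. There $V|_X$ is the
direct sum of two irreducibles interchanged by $\Gamma$, since their highest
weights are incomparable \cite[II.2.14]{Ja}. Row 3 is noted and set aside in the
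chapter of \cite{BGMT} on $D_4$, where its conditions are shown to mean
$p\ne 2,3,5,7$. We do not need that fact.
\end{remark}

Theorems 2 and 3 of \cite{BGMT} also list the cases in which $V|_X$ is
irreducible. These are read from \cite{Se}, and the next result is the only place
where we use Seitz's classification.

\begin{corollary}\label{c:3}
Let $H\le G$ be closed. Suppose that $X=H^0$ satisfies S1--S4 and that $H$ induces
an outer automorphism of $X$. Assume that $V$ is nontrivial and is not a twist of
$W$ by an automorphism of $G$. Then $V|_H$ is irreducible exactly when $(G,H,V)$
is the triple in Theorem \ref{t:1}, or $(G,X,\delta,\l)$ is one of
\[
\begin{array}{ll}
(C_{10},A_5,\delta_3,\l_2),\ p\ne 2; &
(B_3,A_2,\delta_1+\delta_2,2\l_1),\ p=3;\\
(D_7,A_3,\delta_1+\delta_3,\l_6\text{ or }\l_7),\ p=2; &
(D_{13},D_4,\delta_2,\l_{12}\text{ or }\l_{13}),\ p=2.
\end{array}
\]
In these four cases, $G$ induces every graph automorphism of $X$.
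\end{corollary}

We now describe the method and what it owes to earlier work. We grade $W$ and $V$
by height for $X$. The top layer of $V$ is a small irreducible module for a Levi
subgroup of $G$, and this forces some layer of $W$ to be very thin. That first
step is Ford's \cite{F1,F2}. It rests on Seitz's parabolic embeddings and Smith's
theorem, and \cite{BGMT} begins in the same way. The proof in \cite{BGMT}
continues with estimates for all the layers, one type at a time. It then passes
through several further parabolic subgroups and appeals repeatedly to the
classifications in \cite{Se} and \cite{BGT}.

We replace these stages by two arguments. First, a chain of $\Gamma$-fixed weights
must jump over a thin layer, and the weights next to the jump determine $\delta$
(Proposition \ref{p:pair}). Second, the next layer of $V$ has so little room that
one further pair of weights of $W$ with a suitable difference forces a coefficient
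of $\l$ to vanish (Lemma \ref{l:deep}). Multiplicity counts of this kind appear in
\cite{BGMT}, notably for $A_2$ and $A_3$. We also take from there the use of
$A_1A_1A_1$-modules in the triality case, and the dimension checks for $A_2<B_3$
and for the examples. The highest weights of spin modules in Section
\ref{ss:mid} are half-sums of weights, as in Panyushev's work \cite{Pa} in
characteristic zero. No result of \cite{BGMT}, \cite{BGT} or \cite{F1,F2} is
assumed in the proofs of Theorems \ref{t:1} and \ref{t:2}.

Section \ref{s:pre} collects the preliminaries, and Section \ref{s:lev} studies
the weights of $W$. The case $|\Gamma|=2$ occupies Section \ref{s:two}, and
triality occupies Section \ref{s:tri}. The proofs are completed in Section
\ref{s:end}.

\section{Preliminaries}\label{s:pre}

We assume Hypothesis \ref{h:2} until the end of Section \ref{s:tri}. If $p=0$,
then $p\mid c$ means $c=0$.

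\subsection{Notation and terminology}

The group $X$ has type $A_m$ ($m\ge 2$), $D_m$ or $E_6$. We regard $W$ and $V$ as
modules for its simply connected cover. Let $T_X$ be a maximal torus,
$\Delta=\{\b_1,\dots,\b_m\}$ a base, $\theta$ the highest root and $Q$ the root
lattice. We write $i\sim j$ if $\b_i$ and $\b_j$ are adjacent, and
$\la\eta,\a\ra$ for the pairing of a weight with the coroot of $\a$.

Let $t$ be a graph involution, chosen in $\Gamma$ if $|\Gamma|=2$. In type $D_m$
we may assume that it interchanges $\b_{m-1}$ and $\b_m$. As $t\delta=\delta$, the
module $W$ is self-dual. So $G$ is symplectic or orthogonal by S3, and $p\ne 2$ in
type $B_n$ by S2.

The \emph{height} is the linear function with $\hgt\b_i=1$ for all $i$. The
numbers $h_i=\hgt\delta_i$ are positive and satisfy
\begin{equation}\label{e:hi}
2h_i-\sum_{j\sim i}h_j=1 .
\end{equation}
If $p\ne 2$, then $G$ is orthogonal if and only if $\hgt\delta\in\Z$
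\cite[Lemma 79]{St}. Let $P$ be the set of weights of $W|_X$, and $P_h$ the subset
of height $h$. The \emph{level} $W_h$ is the sum of the corresponding weight
spaces.

For $X=D_m$, including $A_3=D_3$, we use the usual coordinates $e_1,\dots,e_m$.
Then $\hgt e_i=m-i$ and $te_m=-e_m$. Also $\delta=\sum_{i<m}d_ie_i$ with integers
$d_1\ge\dots\ge d_{m-1}\ge 0$, and $\delta\ne e_1$ by S1 and S4.

Put $N=\dim W$ and $n=\lfloor N/2\rfloor$. Choose a standard basis
$w_1,\dots,w_N$ for the form, consisting of $T_X$-weight vectors whose weights
$\w_1,\dots,\w_N$ have non-increasing heights. Within a level of positive height
we may order the basis as we please. Let $T$ be the diagonal torus of $G$, and let
$\e_u$ be the $T$-weight of $w_u$. Thus $\e_{N+1-u}=-\e_u$ and $\e_u|_X=\w_u$. The
simple roots of $G$ are $\a_i=\e_i-\e_{i+1}$ for $1\le i\le n$, except that
$\a_n=\e_{n-1}-\e_{n+1}$ in type $D_n$. The height of a $T$-weight means the
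height of its restriction, so $\hgt\a_i\ge 0$ for all $i$. We write
\[
\l=\sum_i a_i\l_i,\qquad \mu=\l|_X .
\]

\subsection{Weights and multiplicities}

For a dominant weight $\xi$, let $\L(\xi)$ be the set of weights whose Weyl
conjugates all lie under $\xi$. This is the weight set of the irreducible module
with highest weight $\xi$ in characteristic zero. We use the following standard
properties freely.
\begin{itemize}
\item If $\eta\in\L(\xi)$ and $\a$ is a root, then $\eta-j\a\in\L(\xi)$ for
$0\le j\le\la\eta,\a\ra$.
\item If $\xi\ne\eta\in\L(\xi)$, then $\eta+\a\in\L(\xi)$ for some simple root
$\a$. Hence, for $X$, all the heights $\hgt\xi,\ \hgt\xi-1,\dots,-\hgt\xi$ occur.
\end{itemize}
The definition also gives at once
\begin{equation}\label{e:sum}
\L(\xi)+\L(\xi')\subseteq\L(\xi+\xi').
\end{equation}

\begin{lem}\label{l:std}
Let $Y$ be a simply connected simple group and let $\xi$ be dominant.
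\begin{itemize}
\item[(i)] Let $J$ be a set of simple roots. The weight spaces of $V_Y(\xi)$ with
weights in $\xi+\Z J$ add up to the irreducible module of highest weight $\xi$ for
the Levi subgroup with base $J$.
\item[(ii)] Suppose that $\xi$ is $p$-restricted, and that $Y$ is simply laced or
is classical with $p\ne 2$. Then the weight set of $V_Y(\xi)$ is $\L(\xi)$.
\item[(iii)] Suppose that $Y=A_j$ with $j\ge 2$, and that $\xi$ is $p$-restricted
with coefficients $(a,0,\dots,0,c)$, where $ac\ne 0$. If $\a$ is the highest root,
then $\xi-\a$ has multiplicity $j-1$ when $p\mid a+c+j-1$, and $j$ otherwise.
\item[(iv)] Suppose that $Y=A_1$, with positive root $\a$. The weights of
$V_Y(\xi)$ have multiplicity one. If $p>0$ and $\xi-d\a$ is a weight, then the
least non-negative residue of $d$ modulo $p$ is at most that of $\la\xi,\a\ra$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is Smith's theorem \cite{Sm} (see \cite[II.2.11]{Ja}), part (ii) is
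Premet's theorem \cite{Pr}, and part (iii) is the calculation \cite[8.6]{Se}. Part
(iv) follows from Steinberg's tensor product theorem.
\end{proof}

We apply (iii) and (iv) to Levi subgroups by means of (i). By (ii) we have
$P=\L(\delta)$.

\begin{lem}\label{l:wts}
Suppose that $(G,p,\l)\ne(C_n,2,\l_n)$. Form $\L(\l)$ in the root system of $G$,
or in the subsystem $D_n$ of short roots if $(G,p)=(C_n,2)$. Then every element of
$\L(\l)$ is a weight of $V$.

In particular, let $\a=\e_u-\e_v$ with $u<v$ and $u+v\ne N+1$. If $\a$ involves a
simple root $\a_i$ with $a_i\ne 0$, then $\l-\a$ is a weight of $V$.
\end{lem}

\begin{proof}
Apply Lemma \ref{l:std}(ii), unless $(G,p)=(C_n,2)$. In that case
$V_G(\l'+\l_n)=V_G(\l')\otimes V_G(\l_n)$ whenever $\l'+\l_n$ is $2$-restricted
\cite[1.6]{Se}, so $a_n=0$. Hence $\l$ is $2$-restricted for the short root
subgroup $D_n$. Now apply Lemma \ref{l:std}(ii) to the composition factor of
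$V|_{D_n}$ with highest weight $\l$.
\end{proof}

\subsection{Clifford theory}

\begin{lem}\label{l:cliff}
Hypothesis \ref{h:1} implies Hypothesis \ref{h:2}, with $\Gamma$ the image of $H$
in the outer automorphism group of $X$. The same is true for $H\le{\rm GL}(W)$
with $H^0=X$, if $V|_X$ is reducible and extends to an irreducible module for a
central extension of $H$.
\end{lem}

\begin{proof}
Since $H$ acts on $W$, the group $\Gamma$ fixes $\delta$. By Schur's lemma, the
elements of $H$ inducing inner automorphisms are products of elements of $X$ and
scalars. By Clifford's theorem, the highest weights of $V|_X$ form one
$\Gamma$-orbit. Their common multiplicity is the degree of an irreducible
projective representation of a point stabiliser. This degree is $1$ if the
stabiliser is cyclic, and at most $2$ if it is $S_3$. As $V|_X$ is reducible, (a)
or (b) holds.
\end{proof}

\subsection{The parabolic embedding}

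Let $L$ be the Levi subgroup of $G$ whose base consists of the $\a_i$ of height
zero. Up to isogeny, it is the product of the groups ${\rm GL}(W_h)$ for $h>0$ and
the connected isometry group of $W_0$. Let $M$ be the sum of the weight spaces of
$V$ of the same height as $\l$. Let $\kappa\in\{2,3,6\}$ be the number of
composition factors of $V|_X$.

\begin{lem}\label{l:top}
\begin{itemize}
\item[(i)] $M$ is the irreducible $L$-module with highest weight $\l$. Its
$T_X$-weights, with multiplicities, are the highest weights of the composition
factors of $V|_X$. In particular, $\mu\in\O$ and $\dim M=\kappa$.
\item[(ii)] If $\kappa=2$, there is a unique $k$ with $\hgt\a_k=0$ and $a_k\ne 0$.
Moreover, $a_k=1$, the root $\a_k$ spans a component of $L$ of type $A_1$, and the
two highest weights are $\mu$ and $\mu-\a_k|_X$.
\item[(iii)] Let $\hgt\eta=\hgt\mu-1$. The multiplicity of $\eta$ in $V|_X$ is at
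most the number of composition factors whose highest weight lies in $\eta+\Delta$.
The sum of all these multiplicities is at most $\kappa m$.
\end{itemize}
\end{lem}

\begin{proof}
No weight of $V$ has greater height than $\l$, and all elements of $\O$ have the
same height. So (i) follows from Lemma \ref{l:std}(i). Part (ii) is a special case
of (i). Part (iii) holds because $\xi-\b_i$ has multiplicity at most one in
$V_X(\xi)$.
\end{proof}

\begin{lem}\label{l:spin}
Suppose that $\kappa=2$, $\delta\in Q$ and $G$ is orthogonal, and that $\a_k$ is a
root of ${\rm SO}(W_0)$. Then $V$ is a spin or half-spin module, $P_1=\Delta$ and
$\dim W_1=m$.
\end{lem}

\begin{proof}
Here $\dim W_0$ is $3$ or $4$. Interchanging $w_n$ and $w_{n+1}$ in type $D_n$ if
necessary, we may take $k=n$. For each $u$ with $\hgt\w_u=1$, the roots
$\e_u-\e_{n+1}$ and $\e_u-\e_{n+2}$ have height one and involve $\a_n$.
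Subtracting them from $\l$ gives $2\dim W_1$ weights of $V$ of height $\hgt\mu-1$.

Since $0\ne\delta\in Q$, every root of $X$ lies in $P$. So $\dim W_1\ge m$. By
Lemma \ref{l:top}(iii), equality holds, $P_1=\Delta$, and $V$ has no other weight
of height $\hgt\mu-1$. If $i<n$ and $a_i\ne 0$, then $\a_i$ has height one and
$\l-\a_i$ is another such weight. Hence $\l=\l_n$.
\end{proof}

\section{The levels of \texorpdfstring{$W$}{W}}\label{s:lev}

This section concerns only the set $P=\L(\delta)$.

\begin{lem}\label{l:chain}
There is a sequence $\delta=\nu_0,\nu_1,\dots$ of $\Gamma$-fixed elements of $P$,
ending at height at most $0$, with the following property. For each step there is
a $\Gamma$-orbit $O_j\subseteq\Delta$ such that $\la\nu_j,\b\ra>0$ for $\b\in O_j$
and $\nu_{j+1}=\nu_j-\sum_{\b\in O_j}\b$. Moreover, $\nu_j-\sum_{\b\in I}\b\in P$
for every $I\subseteq O_j$.
\end{lem}

\begin{proof}
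A weight of positive height pairs positively with some simple root. If the weight
is fixed, it pairs positively with the whole orbit of that root. Subtracting one
simple root does not decrease the pairing with another, so the roots of the orbit
can be subtracted one at a time.
\end{proof}

\begin{prop}\label{p:pair}
Let $|\Gamma|=2$ and $h>0$. Suppose that $P_h$ consists of two weights
interchanged by $t$. Then $P_h=\{\nu-\b,\nu-\b'\}$, where $\nu\in P$ is fixed by
$t$, and $\b=\b_b$, $\b'=\b_{b'}$ are simple roots interchanged by $t$. Moreover,
one of the following holds:
\begin{itemize}
\item[(I)] $\nu=\delta=a(\delta_b+\delta_{b'})$ with $a\ge 1$;
\item[(II)] $X=A_{2q-1}$ with $q\ge 3$, $\delta=\delta_q$, $\nu=\delta-\b_q$ and
$\{b,b'\}=\{q-1,q+1\}$;
\item[(III)] $X=E_6$, $\delta=\delta_2$, $\nu=\delta-\b_2-\b_4$ and
$\{b,b'\}=\{3,5\}$;
\item[(IV)] $X=A_2$ and $\nu=\theta\ne\delta$.
\end{itemize}
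\end{prop}

\begin{proof}
The sequence in Lemma \ref{l:chain} misses $P_h$. So it has a term $\nu$ of height
$h+1>1$ from which an orbit $\{\b,\b'\}$ is subtracted, and then
$P_h=\{\nu-\b,\nu-\b'\}$. Put $x_i=\la\nu,\b_i\ra$ and $x=x_b=x_{b'}>0$. For
$i\ne b,b'$ we have $\nu-\b_i\notin P$, so $x_i\le 0$.

\smallskip\noindent\emph{Case 1. $\nu$ is dominant.}
Then $\nu=x(\delta_b+\delta_{b'})$, and (I) holds if $\nu=\delta$. Otherwise the
previous term of the sequence is $\nu$ plus the sum of an orbit $O$. Suppose that
$O$ contains a root $\b_i\ne\b,\b'$. Then $\nu+\b_i\in P$ has pairing $2$ with
$\b_i$, so $\nu-\b_i\in P_h$, which is false.

Hence $\nu+\b+\b'\in P$. Its pairing with $\b'$ is $x+1$ if $b\sim b'$, and $x+2$
otherwise. This pairing is at most $2$, because $\nu+\b-2\b'\notin P$. So $x=1$,
$b\sim b'$ and $\nu+\b-\b'\in P$. If $b'$ had a neighbour $i\ne b$, we could
subtract $\b_i$ from this weight and obtain a third element of $P_h$. Thus (IV)
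holds.

\smallskip\noindent\emph{Case 2. $x_l<0$ for some $l$ not adjacent to both $b$ and
$b'$.}
By symmetry, assume that $l\not\sim b'$. Then $\nu+\b_l\in P$, and hence
$\eta=\nu+\b_l-\b'\in P$. For $i\ne l$ we have $\eta-\b_i\notin P$, so
$\la\eta,\b_i\ra\le 0$. Taking $i=b$ gives $x=1$, $l\sim b$ and $b\not\sim b'$.

Next let $i\sim b'$. If $i\not\sim l$, the inequality gives $x_i\le -1$. If
$i\sim l$, then $t$ reverses the path $b,l,i,b'$, and so $x_i=x_l\le -1$. Now
\eqref{e:hi} gives the contradiction
\[
\hgt\nu\le 2h_{b'}-\sum_{i\sim b'}h_i-h_l=1-h_l<1 .
\]

\noindent\emph{Case 3. $b$ and $b'$ have a common neighbour $c$, and $x_c$ is the
only negative coefficient.}
Then $\nu+\b_c\in P$. If $x\ge 2$, then $\nu+\b_c-\b-\b'$ is a third element of
$P_h$. So $x=1$ and $\hgt\nu=2h_b+x_ch_c$.

In type $D_m$ with $m\ge 3$, we have $2h_b=h_c+1$ and hence $\hgt\nu\le 1$, which
is false. So $X=A_{2q-1}$ with $q\ge 3$, or $X=E_6$. Here $(h_b,h_c)$ is
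$((q^2-1)/2,\,q^2/2)$ or $(15,21)$ respectively, and therefore $x_c=-1$. Thus
$\nu$ is $\delta_q-\b_q$ or $\delta_2-\b_2-\b_4$. Set $(f,d)=(q,2)$ or $(2,3)$
accordingly. Then $\nu$ is conjugate to $\delta_f$, and $h=h_f-d$. Each element of
$P_h$ is obtained from $\delta_f$ by subtracting $d$ simple roots, exactly one of
which is $\b_f$.

It remains to show that $\delta=\delta_f$. If not, then $\delta_f+\b_l\in P$ for
some $l$. If $l=f$, then $\delta_f-2\b_f\in P$, and for $E_6$ also
$\delta_2-2\b_2-\b_4\in P$. This gives a third element of $P_h$. If $l\ne f$,
consider the component of $\Delta\setminus\{\b_f\}$ containing $\b_l$. It has type
$A_{q-1}$ or $A_5$, and its Weyl group fixes $\delta_f$. So $\delta_f-\a\in P$ for
every root $\a$ of this component. Taking $\a$ of height $d$ again gives a third
element of $P_h$.
\end{proof}

We record the sizes of the levels in (II) and (III). In (II), the number of weights
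of height $\hgt\delta-j$ is the number of partitions of $j$ that fit in a
$q\times q$ square. These numbers form a symmetric unimodal sequence, by a theorem
of Sylvester (see \cite{Sta}). The sequence begins $1,1,2,3$. For $q=3$ it is
$1,1,2,3,3,3,3,2,1,1$. For $q\ge 4$, its terms with $4\le j\le q^2-4$ are at least
$5$. In (III), the numbers of roots of height $11,10,\dots,1$ are
$1,1,1,2,3,3,4,5,5,5,6$.

\begin{lem}\label{l:zero}
Suppose that $|\Gamma|=2$, $\delta\notin Q$ and $P_0\ne\emptyset$. Then either
$|P_0|\ge 5$, or $P_0=\{\pm\eta,\pm\eta'\}$ for non-zero weights with $t\eta=\eta$
and $t\eta'=-\eta'$.
\end{lem}

\begin{proof}
As $\delta$ is fixed by $t$, either $X=A_{2q-1}$ with $q\ge 3$ and
$\delta\in\delta_q+Q$, or $X=D_m$ with $m\ge 3$ and $\sum d_i$ odd.

In the first case $\L(\delta_q)\subseteq P$. Also $q$ is even, since
$P_0\ne\emptyset$ and $h_q=q^2/2$. So $|P_0|\ge 5$.

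In the second case $\pm e_m\in P_0$. Since $\delta\ne e_1$, the weight
$e_1+e_2+e_3$ lies under $\delta$ if $m\ge 4$, and $2e_1+e_2$ does so if $m=3$.
Hence $P_0$ contains the fixed weights $\pm(e_{m-3}-e_{m-2}-e_{m-1})$ or
$\pm(e_1-2e_2)$, respectively.
\end{proof}

\section{The case \texorpdfstring{$|\Gamma|=2$}{|Gamma|=2}}\label{s:two}

Here $\O=\{\mu,t\mu\}$ and $\kappa=2$. With $k$ as in Lemma \ref{l:top}(ii), the
weight $\a_k|_X=\mu-t\mu$ is non-zero and is negated by $t$.

\subsection{The main result}

\begin{thm}\label{t:two}
If $|\Gamma|=2$, then $p\ne 2$ and one of the following holds:
\begin{itemize}
\item[(i)] $X=A_3$, $\delta=2\delta_2$, $V$ is a spin module for $B_9$ or a
half-spin module for $D_{10}$, and $3\delta_1+\delta_2+\delta_3\in\O$;
\item[(ii)] $X=A_5$, $\delta=\delta_3$, $G=C_{10}$, $\l=\l_3$ and
$\delta_1+2\delta_4\in\O$.
\end{itemize}
\end{thm}

The two conclusions correspond to the two possible positions of $\a_k$ in $L$.

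\subsection{The level of height zero}\label{ss:mid}

\begin{lem}
If $\a_k$ is a root of the isometry group of $W_0$, then Theorem \ref{t:two}(i)
holds and $p\ne 2$.
\end{lem}

\begin{proof}
The connected isometry group of $W_0$ is ${\rm Sp}_2$, ${\rm SO}_3$ or
${\rm SO}_4$. Put $\zeta=\a_k|_X$. If $\delta\notin Q$, then Lemma \ref{l:zero}
gives $\zeta=\pm\eta\pm\eta'$, which is not negated by $t$. So $\delta\in Q$ and
$0\in P_0$. As $\zeta\ne 0$, it follows that $G$ is orthogonal, that
$P_0=\{0,\pm\zeta\}$, and that the zero weight of $W$ has multiplicity at most $2$.

By Lemma \ref{l:spin}, $V$ is a spin or half-spin module and $P_1=\Delta$. Taking
$k=n$ as in that lemma, we see that $2\mu$ is the sum of $\zeta$ and the weights
of $W$ of positive height, counted with multiplicity.

Some simple root can be added to $\zeta$ within $P$. Hence $\zeta=\b'-\b$ with
$\b,\b'\in\Delta$, and $t\zeta=-\zeta$ forces $\b'=t\b$. If a simple root
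$\gamma\ne\b$ were adjacent to $\b'$ but not to $\b$, then $\zeta+\gamma$ would
lie in $P_1\setminus\Delta$. Therefore $X=A_2$, or $X=D_m$ with $m\ge 3$.

Let $X=A_2$ and $\delta=a\theta$. Then $a\ge 2$, since $\zeta\in P$. Also
$a\le 2$, since otherwise $P_1$ contains the conjugate $2\b-\b'$ of $3\theta-\b$.
The weights of positive height are now
\[
2\theta,\quad 2\theta-\b,\quad 2\theta-\b',\quad 2\b,\quad 2\b',\quad \theta,\quad
\b,\quad \b' .
\]
Each has multiplicity one: the roots by Lemma \ref{l:spin}, and the others because
they are conjugate to $\delta$ or $\delta-\b_i$. So $N$ is $19$ or $20$, and
$\dim V=512$. But $\mu=\frac12(9\theta+\zeta)$ has coefficients $3$ and $6$, and
Weyl's formula gives $\dim V\le 2\cdot 154$. This is a contradiction.

Let $X=D_m$. Then $\zeta=\pm 2e_m$, so $d_1\ge 2$. If $\delta\ne 2e_1$, then
$2e_1+e_2+e_3$ lies under $\delta$. Its conjugate $e_{m-2}-2e_{m-1}-e_m$ then lies
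in $P_0$, which is false. So $\delta=2e_1$ and $p\ne 2$. Thus $W$ is the
nontrivial composition factor of the symmetric square of the natural module for
$X$. Its zero weight has multiplicity $m-2$ if $p\mid m$, and $m-1$ otherwise.
This forces $m=3$. Now $N$ is $19$ or $20$ and $\mu=3e_1+2e_2\pm e_3$, as
required.
\end{proof}

\subsection{A level of positive height}

For the rest of the section, $\a_k=\e_k-\e_{k+1}$, where $w_k,w_{k+1}$ span a
level $W_h$ with $h>0$. Note that Lemma \ref{l:wts} applies, since $k<n$. The
involution $t$ negates $\w_k-\w_{k+1}\ne 0$, so it interchanges $\w_k$ and
$\w_{k+1}$. We adopt the notation of Proposition \ref{p:pair}, with
\[
\w_k=\nu-\b,\qquad \w_{k+1}=\nu-\b',\qquad t\mu=\mu+\b-\b' .
\]
Write $m(\eta)$ for the multiplicity of $\eta$ in $V|_X$. Lemma \ref{l:top}(iii)
gives
\begin{equation}\label{e:cap}
m(\mu-\b')\le 2,\qquad m(\mu-\b_i)\le 1\quad(i\ne b').
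\end{equation}

\begin{lem}\label{l:a2}
We have $(X,\nu)\ne(A_2,\theta)$.
\end{lem}

\begin{proof}
Suppose otherwise, so that $\w_k=\b'$ and $\w_{k+1}=\b$. If $\delta\ne\theta$,
there are $u,v$ with $\w_u=2\b$ and $\w_v=\b'-\b$. The roots $\e_u-\e_{k+1}$ and
$\e_k-\e_v$ both involve $\a_k$ and restrict to $\b$. This contradicts
\eqref{e:cap}.

So $\delta=\theta$ and $k=2$. If $p\ne 3$, then $N=8$. The three roots
$\e_1-\e_3$, $\e_2-\e_4$, $\e_2-\e_5$ then involve $\a_2$ and restrict to $\b'$,
again contradicting \eqref{e:cap}.

So $p=3$ and $G=B_3$. Both $\a_1$ and $\a_3$ restrict to $\b$, so $a_1a_3=0$ by
\eqref{e:cap}. Also $\l_1|_X=\l_3|_X=\theta$ and $\l_2|_X=3\delta_{b'}$. Hence
$\mu=(a_1+a_3)\theta+3\delta_{b'}$. By Steinberg's tensor product theorem, $3$
divides $\dim V_X(\mu)$, and so $6$ divides $\dim V$. However, the five candidates
$(a_1,a_3)=(0,0),(1,0),(2,0),(0,1),(0,2)$ give $\dim V=21,63,309,104,189$
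\cite[Table A.23]{Lu}.
\end{proof}

We are left with (I), (II) and (III), where $k=2,3,4$ respectively and $h\ge 2$.
The levels above $W_h$ are one-dimensional, and $\w_{k-1}=\nu$. We order the next
level so that $\w_{k+2}=\nu-\b-\b'$. Then
\[
\a_{k-1}|_X=\a_{k+1}|_X=\b,\qquad \a_k|_X=\b'-\b .
\]
The weights $\l-\a_{k-1}-\a_k$ and $\l-\a_k-\a_{k+1}$ of $V$ both restrict to
$\mu-\b'$, so the first bound in \eqref{e:cap} is attained. In particular,
$\mu-\b'$ is a weight of $V_X(\mu)$. With Lemma \ref{l:std}(iv), this gives
\begin{equation}\label{e:full}
\begin{array}{l}
\text{these two weights have multiplicity one, no other weight of $V$}\\
\text{restricts to $\mu-\b'$, and $p\nmid\la\mu,\b'\ra$.}
\end{array}
\end{equation}

We also fix a simple root $\gamma\ne\b'$ with $\nu-\b-\gamma\in P$. In (I), take
$\gamma=\b$ if $X=A_2$, where $a\ge 2$; otherwise take a neighbour of $\b$
different from $\b'$. In (II) and (III), take the neighbour of $\b$ that is not
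adjacent to $\b'$. Let $y$ be an index with $\w_y=\nu-\b-\gamma$.

\begin{lem}\label{l:deep}
We have $a_i=0$ for all $i>k$.
\end{lem}

\begin{proof}
If $a_{k+1}\ne 0$, then $\l-(\e_{k+1}-\e_y)$ is a weight of $V$. Its restriction
$\mu-\b-\gamma+\b'$ lies under neither $\mu$ nor $t\mu$. So $a_{k+1}=0$.

Suppose that $i\ge k+2$ and $a_i\ne 0$. Then $\hgt\a_i>0$. So $\a_i=\e_u-\e_v$,
where $\w_u$ and $\w_v$ have heights $g$ and $g-1$, with $0<g\le h-1$. (This holds
also for $\a_n$ in type $D_n$. Indeed, if $W_0=0$, then we are in (II) and
$\dim W_{1/2}\ge 3$.) We claim that
\begin{equation}\label{e:claim}
\eta-\eta'\in\Delta\setminus\{\b',\gamma\}\quad\text{whenever }
\eta\in P_g,\ \eta'\in P_{g-1},\ \eta+\eta'\ne 0 .
\end{equation}

Choose $u',v'$ with $\w_{u'}=\eta$ and $\w_{v'}=\eta'$, and put
$\a=\e_{u'}-\e_{v'}$. This root is orthogonal to $\a_k$. It automatically involves
$\a_i$, unless $G=D_n$, $\dim W_0=2$ and $g=1$. In that case $P_0=\{0\}$ by Lemma
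\ref{l:zero}, and we ensure that it does by taking $v'=v$. Thus $\l-\a$ and its
reflection $\l-\a-\a_k$ are weights of $V$. They restrict to $\mu-\zeta$ and
$t\mu-\zeta$, where $\zeta=\eta-\eta'\in Q$.

If $\zeta\notin\Delta$, then Lemma \ref{l:top}(iii) gives $\mu-\zeta=t\mu-\b_j$
and $t\mu-\zeta=\mu-\b_l$ for some $j,l$. So $2\zeta=\b_j+\b_l$, which forces
$\zeta\in\Delta$ after all. Next, $\zeta\ne\b'$ by \eqref{e:full}. Finally,
$\zeta\ne\gamma$ by \eqref{e:cap}, because $\l-(\e_k-\e_y)$ already restricts to
$\mu-\gamma$. This proves \eqref{e:claim}.

In (I), the heights of the weights of $W$ are integers, and $0<g<2ah_b$. Choose
$\xi\in\L(a\delta_b)$ of height $g-ah_b$. By \eqref{e:sum}, both
$\eta=\xi+a\delta_{b'}$ and $\eta'=\eta-\b'$ lie in $P$. This contradicts
\eqref{e:claim}.

In (II) and (III), suppose that we can find distinct $\eta_1,\eta_2\in P_g$ and
distinct $\eta_1',\eta_2'\in P_{g-1}$ with all four sums $\eta_j+\eta_l'$
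non-zero. By \eqref{e:claim}, the brackets in
\[
(\eta_1-\eta_1')+(\eta_2-\eta_2')=(\eta_1-\eta_2')+(\eta_2-\eta_1')
\]
are simple roots. The first differs from both of those on the right, which is
impossible.

The level sizes recorded in Section \ref{s:lev} allow such a choice, except when
$(X,g)=(E_6,1)$ or $(A_5,\frac12)$. In the first case, $\eta=\b'$ and $\eta'=0$
contradict \eqref{e:claim}. In the second, index the weights of $W=\L^3K^6$ by
$3$-subsets of $\{1,\dots,6\}$. The weights $\{1,3,6\}\in P_{1/2}$ and
$\{2,3,6\}\in P_{-1/2}$ are not opposite, and they differ by $\b_1$. Their images
under $t$ differ by $\b_5$. As $\gamma\in\{\b_1,\b_5\}$, this too contradicts
\eqref{e:claim}.
\end{proof}

\begin{lem}\label{l:prev}
We have $a_{k-1}=0$ and $p\ne 2$.
\end{lem}

\begin{proof}
By Lemma \ref{l:deep}, $\mu=\sum_{i\le k}a_i(\w_1+\dots+\w_i)$. The weights $\w_i$
with $i<k-1$ are orthogonal to $\b'$. Put $x=\la\nu,\b'\ra$, and let $\iota=1$ if
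$b\sim b'$ and $\iota=0$ otherwise. Then
\[
\la\mu,\b'\ra=(a_{k-1}+2)x+\iota .
\]

Suppose that $a_{k-1}\ne 0$. Since $\l-\a_{k-1}-\a_k$ has multiplicity one, Lemma
\ref{l:std}(iii) gives $a_{k-1}=p-2$, and so $p$ is odd. Now \eqref{e:full} forces
$\iota=1$. Hence we are in (I), with $k=2$ and $\la\mu,\b'\ra\equiv 1\pmod p$.

By Lemma \ref{l:std}(iv), $\mu-2\b'$ is not a weight of $V_X(\mu)$. It equals
$t\mu-\b-\b'$, so $m(\mu-2\b')\le 2$. On the other hand, $\l-\a_1-2\a_2$ lies in
$\L(\l)$ and pairs positively with $\a_1$ and $\a_3$. Also $\delta-\b-2\b'=\w_v$
for some $v$. So
\[
\l-2\a_1-2\a_2,\qquad \l-\a_1-2\a_2-\a_3,\qquad \l-(\e_2-\e_v)
\]
are three weights of $V$ that restrict to $\mu-2\b'$. This contradiction shows
that $a_{k-1}=0$.

If $\iota=1$, we are in (I), and $p\nmid 2a+1$ by \eqref{e:full}. By Lemma
\ref{l:std}(iii), the weight $\delta-\b-\b'$ then has multiplicity $2$ in $W$. So
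there are two roots $\e_2-\e_v$ restricting to $\b'$, as well as $\e_1-\e_3$,
contrary to \eqref{e:full}. Thus $\la\mu,\b'\ra=2x$, and $p\ne 2$ by
\eqref{e:full}.
\end{proof}

\begin{lem}
Case {\rm (I)} does not occur.
\end{lem}

\begin{proof}
In this case $\l=\l_2$ and $p\ne 2$. Also $G$ is orthogonal, because
$\hgt\delta\in\Z$. Hence $V$ is the Lie algebra of ${\rm SO}(W)$, and it contains
the Lie algebra of $X$. So $V|_X$ has a composition factor with highest weight
$\theta$ or $0$. These weights are fixed by $t$, whereas $\mu$ and $t\mu$ are not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Only (II) and (III) remain. Let $c$ be the common neighbour of $b$ and $b'$. Then
$\w_{k-2}=\nu+\b_c$ and $\a_{k-2}|_X=\b_c$. Moreover, $\la\mu,\b_c\ra=a_{k-2}$ and
$\la\mu,\b'\ra=2$.

Suppose that $a_{k-2}\ne 0$. Let $z=1$ if $p\mid a_{k-2}+3$, and $z=0$ otherwise.
By Lemma \ref{l:std}(iii), the weight $\mu-\b_c-\b'=t\mu-\b_c-\b$ has multiplicity
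$2-z$ in each composition factor. But it is the restriction of each of the weights
\[
\l-\a_{k-2}-\a_{k-1}-\a_k,\qquad \l-\a_{k-2}-\a_k-\a_{k+1},\qquad \l-(\e_k-\e_v)
\]
of $V$, where $\w_v=\nu-\b-\b'-\b_c$. The first of these has multiplicity $3-z$.
So $5-z\le 4-2z$, which is absurd. Therefore
\[
\l=\phi+\e_{k-2}+\e_{k-1}+\e_k,
\]
where $\phi=0$ in (II) and $\phi=(a_1+1)\e_1$ in (III).

Let $J\subseteq\Delta$ be the subdiagram of type $A_5$ with middle node $c$ that
contains $\b$ and $\b'$. On $J$, the weights $\mu$ and $t\mu$ have coefficients
$(1,0,0,2,0)$ and $(0,2,0,0,1)$ in some order. Both have Weyl dimension $560$. By
Lemma \ref{l:std}(i), the weights of $V|_X$ in $\mu+\Z J$ have total multiplicity
at most $1120$.

Exactly $20$ of the $\w_u$ lie in $\w_{k-2}+\Z J$. If $J\ne\Delta$, then no two of
them are opposite, since $2\w_{k-2}\notin\Z J$. Replacing $\e_{k-2},\e_{k-1},\e_k$
in $\l$ by any three of the corresponding $\e_u$ then gives a Weyl conjugate of
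$\l$. We obtain $\binom{20}{3}=1140$ weights of $V$ restricting into $\mu+\Z J$,
which is too many.

So $X=A_5$, $\delta=\delta_3$ and $\l=\l_3$. Finally $G=C_{10}$, since $p\ne 2$
and $\hgt\delta=9/2$.
\end{proof}

\section{The triality case}\label{s:tri}

Now $X=D_4$ and $\Gamma$ contains an element $s$ of order $3$. So
\[
\delta=a(\delta_1+\delta_3+\delta_4)+c\delta_2 .
\]
This weight lies in $Q$ and is fixed by all of $S_3$. Any weight fixed by $s$ is
fixed by $S_3$. Hence either $\kappa=2$ and Hypothesis \ref{h:2}(b) holds, or
$\kappa=|\O|\in\{3,6\}$.

\subsection{The main result}

\begin{thm}\label{t:tri}
If $3$ divides $|\Gamma|$, then $\Gamma=S_3$, $\delta=\delta_2$, $p\ne 2$,
$G=D_{14}$, $V$ is a half-spin module and
$\mu=\delta_1+\delta_2+\delta_3+\delta_4$.
\end{thm}

\subsection{The level of height zero}

\begin{lem}
If $a_k\ne 0$ for some root $\a_k$ of the isometry group of $W_0$, then the
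conclusion of Theorem \ref{t:tri} holds.
\end{lem}

\begin{proof}
If $\delta\ne\theta$, then $\delta_1+\delta_3+\delta_4$ lies under $\delta$, and
so do $2\delta_1$, $2\delta_3$ and $2\delta_4$. Hence $P_0$ contains $0$ and the
six weights $\b_i-\b_j$ with $i\ne j$ in $\{1,3,4\}$. So $\dim W_0\ge 7$. The
connected isometry group of $W_0$ then has no nontrivial irreducible module of
dimension at most $6$, which contradicts $\dim M\le 6$.

So $\delta=\theta=\delta_2$ and $P_0=\{0\}$. If $p=2$, then $\dim W_0=2$ and $X$
preserves a quadratic form on $W$ \cite[Table 2]{Br}. By S4, the connected
isometry group of $W_0$ is then a torus, which has no roots. So $p\ne 2$ and
$G=D_{14}$.

Since $\a_k|_X=0$, the weight $\mu$ occurs twice in $M$, and Hypothesis
\ref{h:2}(b) holds. By Lemma \ref{l:spin}, $V$ is a half-spin module. Hence $\mu$
is half the sum of the positive roots of $X$.
\end{proof}

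\subsection{A level of positive height}

We may now assume that the simple factors of $L$ acting nontrivially on $M$ all
come from levels of positive height. In particular, Lemma \ref{l:wts} applies. The
next two lemmas show that this situation cannot arise.

\begin{lem}
We have $\kappa\ne 2$.
\end{lem}

\begin{proof}
If $\kappa=2$, then $\a_k|_X=0$. So some level $W_h$ with $h>0$ consists of a
single weight of multiplicity $2$. The weights $\delta$ and $\delta-\b_i$ have
multiplicity at most one, so $h\le\hgt\delta-2$. We show that $|P_h|\ge 2$.

Suppose that $a\ne 0$. If $h=\hgt\delta-2$, take $\delta-\b_1-\b_3$ and
$\delta-\b_1-\b_4$. If $h\le\hgt\delta-3$, choose $\xi\in\L(\delta-\delta_1)$ of
height $h$. Then $\xi\pm e_4\in P_h$ by \eqref{e:sum}.

Suppose that $a=0$. Choose two roots of height $j=\min(h,3)$, and add to each a
weight $\xi\in\L(\delta-\theta)$ of height $h-j$. Again \eqref{e:sum} gives two
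elements of $P_h$.
\end{proof}

\begin{lem}
We have $\kappa\ne 3,6$.
\end{lem}

\begin{proof}
Suppose otherwise. The $T_X$-weights of $M$ are then distinct and of equal length,
so no three are collinear. By Lemma \ref{l:wts}, $\la\l,\a\ra\le 1$ for every root
$\a$ of $L$. Hence, up to a character,
\[
M=\bigotimes_{h>0}\L^{r_h}(W_h),\qquad 0\le r_h<\dim W_h .
\]
If $r_h>0$, then the weights of $W_h$ are distinct. The elements of $\O$ are
obtained by choosing an $r_h$-subset of each $P_h$ and adding all the chosen
weights to a constant weight. This constant is fixed by $S_3$, since it is a linear
combination of the sums of the weights in the various levels.

By Lemma \ref{l:chain}, each non-empty $P_h$ with $h>0$ contains a weight of the
form $\nu_j$, $\nu_j-\b_1$ or $\nu_j-\b_3-\b_4$. So $t$ has a fixed point on
$P_h$, and therefore stabilises subsets of $P_h$ of every size. It follows that
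$t$ fixes an element of $\O$, whence $\kappa=3$.

Thus there is exactly one $h$ with $r_h>0$, and $\dim W_h=3$. Let $\a_k$ be the
simple root of ${\rm GL}(W_h)$ with $a_k=1$. Since $s$ moves $\mu$, it permutes
$P_h$ cyclically, and the sequence in Lemma \ref{l:chain} misses $P_h$. So there
is a fixed weight $\nu$ such that $P$ contains the cube
\[
\mathcal{C}=\Big\{\nu-\sum_{i\in I}\b_i : I\subseteq\{1,3,4\}\Big\},
\]
and $P_h$ is the layer $|I|=1$ or the layer $|I|=2$. Here $h\ge 2$, since
$\Delta\subseteq P_1$. If $h=2$, then $P_2$ consists of the roots $\b_2+\b_i$, and
the lowest vertex of $\mathcal{C}$ is $\b_2$. So in all cases the eight vertices
have positive height.

Choose a basis index for each vertex, and let $A$ be the set of chosen indices
that are at most $k$. Then $|A|$ is $1+r_h$ or $4+r_h$, so $|A|\in\{2,3,5,6\}$.
Let $A'$ be any set of $|A|$ chosen indices. Then
$\l_k-\sum_{u\in A}\e_u+\sum_{u\in A'}\e_u$ is conjugate to $\l_k$. By
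\eqref{e:sum} and Lemma \ref{l:wts},
\[
\l-\sum_{u\in A}\e_u+\sum_{u\in A'}\e_u
\]
is a weight of $V$.

There are four sets $A'$ for which the sum of the corresponding vertices is the
same. If $|A|=2$, take the four antipodal pairs. If $|A|=3$, take the three
neighbours of $\nu$, and the three triples formed by $\nu$ and an antipodal pair
not containing it. If $|A|=5$ or $6$, take complements. Hence some weight in
$\mu+\Z\{\b_1,\b_3,\b_4\}$ has multiplicity at least $4$ in $V|_X$.

However, this coset contains $\O$. By Lemma \ref{l:std}(i), each of the three
composition factors contributes to it an irreducible $A_1A_1A_1$-module. By Lemma
\ref{l:std}(iv), the weights of such a module have multiplicity one. So the
multiplicity is at most $3$, a contradiction.
\end{proof}

This proves Theorem \ref{t:tri}.

\section{Proofs of the main results}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:2}]
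Theorems \ref{t:two} and \ref{t:tri} leave three configurations. In each of them,
the weights of $V$ of greatest height are $\mu$ and $t\mu$, or $\mu$ twice. These
are the highest weights of two composition factors. So Hypothesis \ref{h:2} holds
if and only if $\dim V=2\dim V_X(\mu)$. We take the dimensions from
\cite[Tables A.7, A.9, A.39]{Lu}.

For $A_5<C_{10}$, the pair $(\dim V,\dim V_X(\mu))$ is $(1100,440)$ if $p=3$, and
$(1120,560)$ if $p\ne 2,3$. This gives row 1.

For $X=A_3$ we have $\dim V=512$. The dimension of $V_X(\mu)$ is $64$, $173$,
$211$ for $p=3,5,7$ respectively, and $256$ for $p\ne 2,3,5,7$. (The value for
$p=3$ comes from Steinberg's tensor product theorem.) As $G=D_{10}$ when
$p\ne 2,3$, this gives row 2.

For $D_4<D_{14}$ we have $\dim V=2^{13}$, which gives row 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
By Lemma \ref{l:cliff} and Theorem \ref{t:2}, we need only examine Table
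\ref{tab:1}. In rows 2 and 3 we have $X=D_3$ or $D_4$. The involution $t$ is
induced by a reflection of the natural module $U$ for $X$. In row 2, $W$ is the
complement of the trivial summand in $S^2U$, and in row 3 it is $\L^2U$. The
$(-1)$-eigenspace of the reflection on $W$ has dimension $5$ or $7$ respectively,
so its determinant is $-1$. By Schur's lemma, an isometry of $W$ inducing $t$ on
$X$ is determined up to sign, and $\dim W$ is even. Hence no element of $G$
induces $t$, and these rows do not satisfy Hypothesis \ref{h:1}.

In row 1, a linear map of $W$ inducing $t$ preserves the symplectic form up to a
scalar. So a multiple of it lies in ${\rm Sp}(W)$, and $H=A_5.2\le G$. This group
interchanges the two non-isomorphic composition factors of $V|_X$. It is therefore
irreducible on $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:3}]
By Theorem \ref{t:1}, we may assume that $V|_X$ is irreducible. The triples
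$(G,X,V)$ with this property are listed in \cite[Table 1]{Se}. Those for which $X$
satisfies S1--S4 and $\delta$ is fixed by a nontrivial graph automorphism are the
cases ${\rm II}_1$, ${\rm S}_1$, ${\rm S}_7$ and ${\rm S}_8$. These are the four
in the statement. This reading of the table is the one in \cite{BGMT}, and it is
not affected by the corrections in \cite{CT}; see \cite{BT}.

For $C_{10}$ and $B_3$, a linear map inducing $t$ can be rescaled to lie in
$Cl(W)$. In the other two cases, $W$ is the Lie algebra of the simply connected
group $X$ modulo its centre, and $p=2$. The simple coroots that are permuted by
graph automorphisms become equal in $W$. So graph automorphisms act trivially on
$W_0$. They therefore preserve the quadratic form and the maximal totally singular
subspace $\la w_1,\dots,w_n\ra$, and so lie in ${\rm SO}(W)$.
\end{proof}

\providecommand{\texorpdfstring}[2]{#1}
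\end{document}
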